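\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\hol}{\mathrm{hol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantizations, $K$-groups and the assembly map]{Strict deformation quantizations, $K$-groups and the assembly map}
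\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the map on $K$-groups induced by any second order strict
deformation quantization of a closed symplectic manifold factors through a
twisted assembly map of the fundamental group, and that every such assembly map
with nonzero target algebra occurs. So the $K$-groups of the manifold can survive
quantization exactly when one of these assembly maps is injective.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

To quantize a symplectic manifold is to turn its functions into operators whose
commutators are, for small $\hbar$, close to $i\hbar$ times the Poisson
brackets. The formal theory does this with power series in $\hbar$
\cite{Fedosov94}. Rieffel's strict theory \cite{Rieffel89} does it with
$C^*$-algebras, and one may then ask how much of the topology of the manifold
these algebras retain.

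Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension
$2n>0$, with fundamental group $\Gamma$ and classifying map $b:M\to B\Gamma$.
All our quantizations are \emph{flabby}, that is, defined on all smooth
functions.

\begin{definition}[\cite{Rieffel98}] \label{sq:def}
Let $I\subseteq[0,1]$ be a closed set having $0$ as a limit point. A
\emph{strict quantization} of $M$ over $I$ consists of a continuous field of
$C^*$-algebras $\{\A_\hbar\}_{\hbar\in I}$ and linear maps
$\pi_\hbar:C^\infty(M)\to\A_\hbar$ satisfying:

(1) $\A_0=C(M)$, and $\pi_0$ is the inclusion;

(2) each $\hbar\mapsto\pi_\hbar(f)$ is a continuous section;

(3) $\|[\pi_\hbar(f),\pi_\hbar(g)]-i\hbar\,\pi_\hbar(\{f,g\})\|=o(\hbar)$ for all $f,g$.

\noindent It is a \emph{strict deformation quantization} if moreover

(4) each $\pi_\hbar$ is a bijection onto a dense $*$-subalgebra of $\A_\hbar$.
\end{definition}

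The $K$-groups of $\A_\hbar$ agree with those of $M$ for deformations by actions
of $\R^d$ \cite{Rieffel93} and in many other examples \cite{Nagy98,
Rosenberg97}. Rieffel asked whether flabbiness forces this
\cite[Question 18]{Rieffel98}, and Li showed that it does not, using the zero
Poisson bracket \cite{Li03}. This leaves the problem of deciding for which
manifolds the $K$-groups \emph{can} be preserved, and what happens to them
otherwise.

The axioms (1)--(3) are too weak for this problem, since they do not even detect
the Jacobi identity \cite{Li05}. We add the axiom proposed for that reason by
Hawkins \cite{Hawkins08}, together with continuity in $f$. The quantizations
studied in \cite{IKP} satisfy it, and so do the Berezin--Toeplitz quantizations
and the noncommutative tori.

\begin{definition} \label{order:def}
A strict quantization has \emph{order two} if the $\A_\hbar$ are unital, the
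$\pi_\hbar$ are unital, $*$-preserving and continuous for the
$C^\infty$-topology, and there are bilinear maps
$C_1,C_2:C^\infty(M)\times C^\infty(M)\to C^\infty(M)$ such that for all $f,g$
\begin{equation} \label{order:eq}
\|\pi_\hbar(f)\pi_\hbar(g)-\pi_\hbar\big(fg+\hbar C_1(f,g)+\hbar^2C_2(f,g)\big)\|=o(\hbar^2).
\end{equation}
\end{definition}

The $K$-groups are compared by a canonical map, as in \cite{CH90}. Let
$\mathfrak A_\delta$ be the algebra of continuous sections over
$I\cap[0,\delta]$. The inductive limit of these algebras as $\delta\to0$ is
$C(M)$. Since $K^*(M)$ is finitely generated, evaluation
$K_*(\mathfrak A_\delta)\to K^*(M)$ has a right inverse for small $\delta$, and
any two right inverses agree after $\delta$ is decreased. Evaluating at $\hbar$
gives
\[
\kappa_\hbar:K^*(M)\longrightarrow K_*(\A_\hbar).
\]
We say that the quantization is \emph{$K$-injective}, or that it \emph{preserves
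$K$-groups}, if $\kappa_\hbar$ is injective, or bijective, for all small
$\hbar$.

A closed real $2$-form $\theta$ on $M$ determines a full twisted group
$C^*$-algebra $C^*(\Gamma,\theta)$ and a twisted assembly map
\[
\mu_\theta:K_*(M)\longrightarrow K_*(C^*(\Gamma,\theta)),
\]
both recalled in Section~\ref{assembly:sec}. The map $\mu_0$ is $b_*$ followed
by the assembly map $K_*(B\Gamma)\to K_*(C^*_{\max}\Gamma)$, whose rational
injectivity is the maximal strong Novikov conjecture. Our main result is the
following.

\begin{theorem} \label{main:theorem}
{\rm(1)} $M$ has a $K$-injective strict deformation quantization of order two if
and only if $\mu_\theta$ is injective for some $\theta$. The same holds for
rational injectivity. If some $\mu_\theta$ is split injective, the quantization
can be chosen to preserve $K$-groups.

{\rm(2)} For every strict quantization of order two and all small $\hbar>0$, the
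rank of $\kappa_\hbar$ is at most the rank of
$b_*:H_*(M;\Q)\to H_*(B\Gamma;\Q)$.

{\rm(3)} Suppose that $\Gamma$ has a finite classifying complex and embeds
coarsely into Hilbert space. Then $M$ has a strict deformation quantization of
order two preserving $K$-groups if and only if $b_*:K_*(M)\to K_*(B\Gamma)$ is
split injective.
\end{theorem}

For instance, if $M$ is simply connected then $\kappa_\hbar$ has rank at most
one, whatever the algebras $\A_\hbar$ are. If $M$ is aspherical and $\Gamma$ is
linear, hyperbolic or amenable, the $K$-groups can be preserved. The order in
Definition~\ref{order:def} is the exact threshold: with $O(\hbar^2)$ in place of
$o(\hbar^2)$, every $M$ has a quantization preserving $K$-groups
(Proposition~\ref{sharp:prop}).

Theorem~\ref{main:theorem} follows from a description of all the maps
$\kappa_\hbar$. The isomorphisms $\alpha_k$ below are Poincar\'e duality twisted
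by line bundles.

\begin{theorem} \label{factor:theorem}
{\rm(1)} Fix a strict quantization of order two. Every sequence in
$I\setminus\{0\}$ tending to $0$ has a subsequence $(\hbar_k)$ for which there
are a form $\theta$ and isomorphisms $\alpha_k:K_*(M)\to K^*(M)$ with the
following property. If $F\subseteq K_*(C^*(\Gamma,\theta))$ is a finitely
generated graded subgroup containing the image of $\mu_\theta$, then for large
$k$ there are homomorphisms $\psi_k:F\to K_*(\A_{\hbar_k})$ with
\[
\kappa_{\hbar_k}\circ\alpha_k=\psi_k\circ\mu_\theta .
\]

{\rm(2)} Let $\varphi$ be a unital $*$-homomorphism from some
$C^*(\Gamma,\theta)$ to a separable $C^*$-algebra $B\neq0$. There are a strict
deformation quantization of order two over a set
$\{0,\hbar_1,\hbar_2,\dots\}$ and isomorphisms $\alpha_k:K_*(M)\to K^*(M)$ and
$K_*(\A_{\hbar_k})\cong K_*(B)$ under which
$\kappa_{\hbar_k}\circ\alpha_k=\varphi_*\circ\mu_\theta$.
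\end{theorem}

The obstructions hold over every $I$. The constructions are over a sequence of
values of $\hbar$, and an interval is in general impossible \cite{Hawkins08}. We
do not decide whether some $\mu_\theta$ is injective for every aspherical $M$;
see Corollary~\ref{Novikov:cor}.

The closest earlier work is by Hawkins. In \cite{Hawkins05} he quantized
K\"ahler manifolds using bundles of modules over twisted group $C^*$-algebras and
related that construction to the assembly map. In \cite{Hawkins08} he used the
Bott class to constrain all order two quantizations of $S^2$. Twisted group
algebras also underlie the constructions of \cite{NN99, NNP03}, and Connes'
description of assembly by a deformation is discussed in \cite{Landsman03}.
Apart from \cite{Hawkins08}, these papers treat particular quantizations. The
new point here is that the assembly map governs \emph{all} quantizations of order
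two, on every closed symplectic manifold.

In Section~\ref{ground:sec} we extract from a quantization a bundle of
$\A_\hbar$-modules which computes $\kappa_\hbar$ and has almost scalar
curvature. Bundles of ground states appear in matrix geometry \cite{IMM16}, and
our connection is modelled on Fedosov's \cite{Fedosov94}. In
Section~\ref{assembly:sec} we pass to the assembly map by the method of Hanke
and Schick \cite{HS06, HS08}. Section~\ref{construct:sec} contains the converse
and the applications.

\section{The bundle of ground states}
\label{ground:sec}

We begin with some conventions. Put $X_fg=\{f,g\}$, with signs chosen so that
$\omega(X_f,X_g)=\{f,g\}$. Fix an almost complex structure $J$ for which
$u\cdot v=\omega(Ju,v)$ is a Riemannian metric, and extend this product complex
bilinearly. If $Z_1,\dots,Z_n$ is a local unitary frame of $T^{1,0}M$, then
\begin{equation} \label{bracket:eq}
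\{f,g\}=i\sum_j\big(Z_jf\,\bar Z_jg-\bar Z_jf\,Z_jg\big).
\end{equation}
For a $C^*$-algebra $B$, a class $e\in K_0(C(M)\otimes B)$ and
$\zeta\in K_*(M)$, we write $\langle e,\zeta\rangle\in K_*(B)$ for the index
pairing. It is natural in $B$.

Suppose that a unitary connection on a bundle of Hilbert modules has curvature
$i\theta+R$, where $\theta$ is a real $2$-form. If a loop $\ell$ bounds a
piecewise smooth disc $\Sigma$, then
\begin{equation} \label{hol:eq}
\Big\|\hol(\ell)-\exp\Big(-i\int_\Sigma\theta\Big)\Big\|\le \mathrm{Area}(\Sigma)\,\sup\|R\| .
\end{equation}
This is the usual holonomy estimate, applied after pulling back to the disc and
tensoring with a line bundle of curvature $-i\theta$.

For the rest of this section we fix a strict quantization of order two. We write
$\pi=\pi_\hbar$ and $\e=\hbar^{1/2}$, and represent $\A_\hbar$ faithfully and
unitally on a Hilbert space.

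\begin{lemma} \label{uniform:lemma}
The maps $\pi_\hbar$ are equicontinuous, $C_1$ and $C_2$ are continuous, and
\eqref{order:eq} holds uniformly for $f,g$ in compact subsets of $C^\infty(M)$.
Also $C_1(f,g)-C_1(g,f)=i\{f,g\}$.
\end{lemma}
\begin{proof}
The first claim is the uniform boundedness principle. By the same principle the
bilinear maps $\hbar^{-1}(\pi(f)\pi(g)-\pi(fg))$ are equicontinuous. The norms
of their values tend to $\|C_1(f,g)\|_\infty$, so $C_1$ is continuous into
$C(M)$. By the closed graph theorem it is separately, hence jointly, continuous
into $C^\infty(M)$. The same argument now applies to $C_2$. The remainders in
\eqref{order:eq}, divided by $\hbar^2$, are then equicontinuous and tend to $0$
pointwise, hence uniformly on compact sets. The last claim follows from
Definition~\ref{sq:def}(3).
\end{proof}

\begin{notation} \label{family:notation}
A \emph{family} is a smooth function $(x,x')\mapsto g_x(x')$, independent of
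$\hbar$, where $x'\in M$ and $x$ ranges over an open subset of $M$. We write
$g\in\m$ if $g_x(x)=0$ for all $x$, and $g\in\m^2$ if in addition $dg_x$
vanishes at $x$. We write $\pi(g)$ for the smooth function $x\mapsto\pi(g_x)$,
and $\pi(\m)$ for an unspecified term $\pi(g)$ with $g\in\m$. By
Lemma~\ref{uniform:lemma}, $C_1$ and $C_2$ take families to families, and all
estimates below are locally uniform in $x$.
\end{notation}

Let $d=d(x,x')$ be the distance, and let $4r$ be less than the injectivity
radius. Choose $y_x(x')\in T_xM$, smooth in $(x,x')$ and equal to
$\exp_x^{-1}(x')$ for $d\le3r$. Put $z_j=y_x\cdot Z_j(x)$ for $1\le j\le n$. Let
$z_0$ be a real family with $z_0=0$ for $d\le r$ and $z_0=1$ for $d\ge2r$. Write
$g=(1-z_0)g+z_0g$ and apply Taylor's formula to the first term. This shows that
the ideal $\m$ is generated by the $z_j$ and $\bar z_j$, $0\le j\le n$, and that
$\m^2$ is its square. Define
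\[
a_j=\e^{-1}\pi(z_j)\quad(0\le j\le n),\qquad H=\sum_{j=0}^na_j^*a_j .
\]
The operator $H=H_x$ does not depend on the frame. It is a harmonic oscillator
centred at $x$. We have $a_0=a_0^*$, and by \eqref{bracket:eq}, for
$(j,k)\ne(0,0)$,
\begin{equation} \label{ccr:eq}
[a_j,a_k]=\pi(\m)+O(\hbar),\qquad [a_j,a_k^*]=\delta_{jk}+\pi(\m)+O(\hbar).
\end{equation}

\begin{lemma} \label{elliptic:lemma}
For $g,h\in\m$ we have $\pi(g)(H+1)^{-1/2}=O(\e)$ and
$\pi(g)\pi(h)(H+1)^{-1}=O(\hbar)$. For $g\in\m^2$ we have
$\pi(g)(H+1)^{-1}=O(\hbar)$.
\end{lemma}
\begin{proof}
Since $\pi(fg)=\pi(f)\pi(g)+O(\hbar)$, it suffices to prove the first two
estimates for the generators of $\m$. The first follows from
$\|a_j\psi\|^2\le\langle H\psi,\psi\rangle$ and
\begin{equation} \label{astar:eq}
\|a_j^*\psi\|^2\le\|a_j\psi\|^2+C\|\psi\|^2 .
\end{equation}
For the second we use the identity
\begin{equation} \label{square:eq}
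H^2=\sum_{j,k}\Big((a_ja_k)^*a_ja_k+[a_j^*,a_k^*]a_ja_k+a_j^*[a_j,a_k^*]a_k\Big).
\end{equation}
The commutators are bounded, so
\[
\sum\|a_ja_k\psi\|^2\le\|H\psi\|^2+C\|\psi\|\sum\|a_ja_k\psi\|+C\langle H\psi,\psi\rangle .
\]
Hence $a_ja_k(H+1)^{-1}=O(1)$. By \eqref{astar:eq} and \eqref{ccr:eq} the same
bound holds, in turn, for $a_j^*a_k$, $a_ka_j^*$ and $a_k^*a_j^*$.
\end{proof}

Let $P=P_x$ be the spectral projection of $H$ for $[0,1/2]$, and let
$G=(1-P)H^{-1}$.

\begin{lemma} \label{vacuum:lemma}
We have $HP=O(\e)$ and $a_jP=O(\e)$ for $0\le j\le n$. For indices between $1$
and $n$,
\begin{align}
a_ja_k^*P&=\delta_{jk}P+O(\e), \label{two:eq}\\
Ga_j^*a_k^*P&=\tfrac12a_j^*a_k^*P+O(\e), \label{G:eq}\\
Pa_sa_la_j^*a_k^*P&=(\delta_{lj}\delta_{sk}+\delta_{sj}\delta_{lk})P+O(\e). \label{four:eq}
\end{align}
\end{lemma}
\begin{proof}
Since $z_0\in\m^2$, Lemma~\ref{elliptic:lemma} gives $a_0P=O(\e)$. It also shows
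that $P\pi(\m)$ and $\pi(\m)a_kP$ are $O(\e)$. Compress \eqref{square:eq} by $P$
and drop the first term, which is positive. By \eqref{ccr:eq} we obtain
$H^2P\ge HP-C\e$. As $H^2P\le\frac12HP$, this gives $HP=O(\e)$.

For $l\ge1$ write $[H,a_l]=-a_l+W_l$. By \eqref{ccr:eq}, $W_l$ is a sum of terms
$\pi(\m)a_j$, $a_j^*\pi(\m)$ and $O(\e)$. So $W_l(H+1)^{-1}$ and
$W_l^*(H+1)^{-1}$ are $O(\e)$, and therefore
\[
(H+1)a_lP=a_lHP+W_lP=O(\e),\qquad (H-1)a_l^*P=a_l^*HP-W_l^*P=O(\e).
\]
The first relation shows that $a_lP$ and $a_k^*a_lP$ are $O(\e)$, and
\eqref{two:eq} follows. The second shows that $(H+1)a_k^*P=O(1)$. Since
$Ga_j^*=O(1)$, we get
\[
G(H-2)a_j^*a_k^*P=Ga_j^*(H-1)a_k^*P-GW_j^*a_k^*P=O(\e).
\]
Together with $GH=1-P$ and $Pa_j^*a_k^*P=O(\e)$ this proves \eqref{G:eq}. The
left side of \eqref{four:eq} equals
$(a_s^*P)^*[a_l,a_j^*]a_k^*P+(a_ja_s^*P)^*a_la_k^*P$, so \eqref{four:eq} follows
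from \eqref{ccr:eq} and \eqref{two:eq}.
\end{proof}

In particular, for small $\hbar$ the spectrum of $H$ misses $[1/4,1/2]$. So
$P_x$ belongs to $\A_\hbar$ and is smooth in $x$. Let $E_\hbar$ be the bundle of
projective Hilbert $\A_\hbar$-modules with fibres $P_x\A_\hbar$. To connect its
fibres we use Hamiltonians which move the point $x$.

\begin{lemma} \label{ham:lemma}
There is a smooth $1$-form $v\mapsto h_v$ on $M$ with values in
$C^\infty(M,\R)$ such that, for all vector fields $u,v$,

{\rm(1)} $\partial_vg+\{h_v,g\}\in\m$ whenever $g\in\m$;

{\rm(2)} $dh(u,v)+\{h_u,h_v\}+\omega_x(u,v)\in\m^2$.

\noindent Here $\partial_v$ and $d$ act on $x$, and the bracket acts on $x'$.
\end{lemma}
\begin{proof}
Both conditions involve only a neighbourhood of the diagonal. Since
$(\partial_vg)(x)=-dg_x(v)$ for $g\in\m$, condition (1) holds if $X_{h_v}(x)=v$.
In a Darboux chart put $h^\alpha_v(x')=\omega(x'-x,v)$. Then $X_{h^\alpha_v}=v$,
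$dh^\alpha=-2\omega$ and $\{h_u^\alpha,h_v^\alpha\}=\omega(u,v)$, so the
expression in (2) is zero. Now let $h=\sum\chi_\alpha(x)h^\alpha$ for a
partition of unity. Condition (1) persists, and the expression in (2) becomes
\[
\sum_\alpha(d\chi_\alpha\wedge h^\alpha)(u,v)
-\frac12\sum_{\alpha,\alpha'}\chi_\alpha\chi_{\alpha'}
\{h_u^\alpha-h_u^{\alpha'},h_v^\alpha-h_v^{\alpha'}\}.
\]
This lies in $\m^2$, because $h_v^\alpha-h_v^{\alpha'}\in\m^2$ and
$\sum d\chi_\alpha=0$.
\end{proof}

\begin{proposition} \label{curv:prop}
There are a closed real $2$-form $\beta$ and unitary connections on the
$E_\hbar$ with curvature $i(\omega/\hbar+\beta)+o(1)$, uniformly on $M$.
\end{proposition}
\begin{proof}
Give the trivial bundle $M\times\A_\hbar$ the unitary connection
$\nabla_v=\partial_v+(i\hbar)^{-1}\pi(h_v)$. By \eqref{order:eq} and
Lemma~\ref{ham:lemma}(2) its curvature is
\begin{equation} \label{curv:eq}
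\Omega(u,v)=\frac i\hbar\omega(u,v)+\frac1{i\hbar}\pi(g_{u,v})
-\pi\big(C_2(h_u,h_v)-C_2(h_v,h_u)\big)+o(1)
\end{equation}
with $g_{u,v}\in\m^2$. The connection $P\nabla$ on $E_\hbar$ has curvature
\[
P\Omega(u,v)P+Y_u^*Y_v-Y_v^*Y_u,\qquad\text{where } Y_v=(\nabla_vP)P .
\]
Call an expression \emph{scalar} if it equals $\lambda(x)P+o(1)$ for a smooth
function $\lambda$ independent of $\hbar$. We show that all terms other than
$i\omega/\hbar$ are scalar.

For every family $f$ we have $\pi(f)P=f_x(x)P+O(\e)$, so $P\pi(f)P$ is scalar.
Modulo $\m^2$, each $g\in\m$ is a combination of the $z_k$ and $\bar z_k$,
$k\ge1$, with coefficients depending only on $x$. Thus
\begin{equation} \label{linear:eq}
\e^{-1}\pi(g)P=\sum_{k\ge1}\lambda_k(x)a_k^*P+O(\e).
\end{equation}
By \eqref{two:eq}, $\hbar^{-1}P\pi(g)\pi(g')P$ is scalar for $g,g'\in\m$. As
$\pi(gg')=\pi(g)\pi(g')-\hbar\pi(C_1(g,g'))+O(\hbar^2)$, it follows that
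$\hbar^{-1}P\pi(g_{u,v})P$ is scalar. This disposes of $P\Omega P$.

By Lemma~\ref{ham:lemma}(1), $\nabla_va_j=\e^{-1}\pi(w_j)+O(\e)$ with
$w_j\in\m$, and $w_0$ vanishes near the diagonal. So $G(\nabla_va_j)^*=O(1)$,
and $(\nabla_va_j)P=\sum_{k\ge1}\lambda_{jk}a_k^*P+O(\e)$ with $\lambda_{0k}=0$.
Lemma~\ref{vacuum:lemma} now gives
\[
G(\nabla_vH)P=\sum_j\big(G(\nabla_va_j)^*a_jP+Ga_j^*(\nabla_va_j)P\big)
=\frac12\sum_{j,k\ge1}\lambda_{jk}a_j^*a_k^*P+O(\e).
\]
Differentiating $HP=PH$ and multiplying by $G$ on the left and $P$ on the right,
we find $Y_v=-G(\nabla_vH)P+GY_vHP$. Since $HP=O(\e)$, this shows first that
$Y_v=O(1)$ and then that $Y_v=-G(\nabla_vH)P+O(\e)$. By \eqref{four:eq},
$Y_u^*Y_v$ is scalar.

So locally the curvature is $i(\omega/\hbar+\beta)+o(1)$ for a smooth complex
$2$-form $\beta$. If $E_\hbar=0$ for all small $\hbar$ we may take $\beta=0$.
Otherwise $\beta$ is unique, hence globally defined, and it is real because the
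curvature is skew-adjoint. Apply \eqref{hol:eq} to the boundary of a small
$3$-ball, regarded as a disc bounding a constant loop, and let $\hbar\to0$. The
integral of $d\beta$ over every such ball lies in $2\pi\Z$, so $d\beta=0$.
\end{proof}

We turn to the $K$-theory class of $E_\hbar$. Let $\Lambda$ be the exterior
algebra bundle of $T^{0,1}M$, with parity operator $\gamma$, and let $c_j^*$ be
exterior multiplication by $\bar Z_j$. Choose a real family $m$ equal to $-1$
near the diagonal and to $1$ for $d\ge r$. The endomorphism
\[
\sigma(x,x')=\sum_{j\ge1}(z_jc_j^*+\bar z_jc_j)+m\gamma
\]
of $\Lambda_x$ is independent of the frame, and
$\sigma^2=\sum_{j\ge1}|z_j|^2+m^2>0$. Put
$\Delta=[1_{\sigma<0}]-[1_{\gamma<0}]\in K^0(M\times M)$. Where $d\ge r$, the
linear path from $\sigma$ to $\gamma$ consists of invertibles, and on each ball
$d(x,\cdot)\le r$ we obtain a Bott generator. So $\Delta$ is a Thom class of the
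diagonal, and
\[
\PD:K_*(M)\to K^*(M),\qquad \PD(\zeta)=\langle\Delta,\zeta\rangle,
\]
is a Poincar\'e duality isomorphism \cite[Part III, \S10]{Adams74}. The next
result is a version of the oscillator proof of Bott periodicity
(cf.\ \cite{ENN93}).

\begin{proposition} \label{class:prop}
For small $\hbar$ we have
$\kappa_\hbar(\PD(\zeta))=\langle[E_\hbar],\zeta\rangle$ for all
$\zeta\in K_*(M)$.
\end{proposition}
\begin{proof}
Let $D=\sum_{j\ge1}(c_j^*\otimes a_j+c_j\otimes a_j^*)$. Applying $\pi$ to
$\sigma$ in the variable $x'$ gives $L=\e D+\gamma\pi(m)$. For small $\delta$
this is invertible as a section over $M\times(I\cap[0,\delta])$. So
$[1_{L<0}]-[1_{\gamma<0}]$ is a class in $K_0(C(M)\otimes\mathfrak A_\delta)$
lifting $\Delta$. By naturality of the pairing it suffices to show that its
value at $\hbar$ is $[E_\hbar]$. Let $p$ be the tensor product of $P$ and the
projection onto the trivial line bundle $\Lambda^0$. We shall join $L$ to
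$\gamma(1-2p)$ through invertible self-adjoint elements. This will finish the
proof, since $\gamma(1-2p)$ has negative spectral projection $1_{\gamma<0}+p$.

Note that $[D,\pi(m)]$, $Dp$ and $\pi(m)p+p$ are $O(\e)$. Put
$m_s=(1-s)\pi(m)+s(1-2p)$. For $s,t\in[0,1]$,
\[
(tD+\gamma m_s)^2=t^2D^2+m_s^2+O(\e).
\]
Move $(t,s)$ along straight segments from $(\e,0)$ to $(1,0)$, then to $(1,1)$,
then to $(0,1)$. On the first segment the square is at least $L^2-O(\e)$, and on
the third it is at least $1-O(\e)$.

For the second segment, let $\mathsf N=\sum c_j^*c_j$. By \eqref{ccr:eq},
$D^2+a_0^2-H-\mathsf N$ is $O(\hbar)$ plus a matrix with entries $\pi(\m)$. By
Lemma~\ref{elliptic:lemma} it is at least $-C\e(H+1)$. Since
$H+\mathsf N\ge\frac12(1-p)$, we get
\begin{equation} \label{gap:eq}
D^2+a_0^2\ge\tfrac14(1-p)-C\e .
\end{equation}
Suppose that invertibility fails on this segment for a sequence $\hbar\to0$.
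Then there are points $x$, parameters $s$ and unit vectors $\psi$ with
$D\psi=o(1)$ and $m_s\psi=o(1)$. As $pm_s=-p+O(\e)$, we have $p\psi=o(1)$. Let
$\psi'=\pi(1-m)\psi$. Then $D\psi'$ and $p\psi'$ are $o(1)$, and so is
$a_0\psi'$ because $z_0(1-m)=0$. By \eqref{gap:eq}, $\psi'=o(1)$. But then
$m_s\psi=\psi+o(1)$, a contradiction.
\end{proof}

\section{Factorization through the assembly map}
\label{assembly:sec}

Fix $x_0\in M$ and a closed real $2$-form $\theta$. Let $C^*(\Gamma,\theta)$ be
the universal $C^*$-algebra generated by unitaries $u(\ell)$, one for each
piecewise smooth loop at $x_0$, subject to
\[
u(\ell'\ell)=u(\ell')u(\ell),\qquad
u(\ell)=\exp\Big(-i\int_\Sigma\theta\Big)\ \text{ if $\ell$ bounds a disc $\Sigma$}.
\]
It is zero unless all periods of $\theta$ on spheres lie in $2\pi\Z$. In that
case the elements $\lambda u(\ell)$, $\lambda\in\T$, form a central extension
$\Gamma_\theta$ of $\Gamma$ by $\T$, and $C^*(\Gamma,\theta)$ is the
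corresponding full twisted group $C^*$-algebra.

Cover $M$ by finitely many convex balls $U_i$. For $x\in U_i$ let $\tau_i(x)$ be
a fixed path from $x_0$ to the centre of $U_i$, followed by the radius to $x$.
Put $\ell_{ij}(x)=\tau_i(x)^{-1}\tau_j(x)$. The functions $u(\ell_{ij}(x))$ are
the transition functions of a bundle $\cL_\theta$ of free
$C^*(\Gamma,\theta)$-modules of rank one, the twisted Mishchenko bundle
(cf.\ \cite{Hawkins05}). The radial primitives of $\theta$ on the $U_i$ define a
unitary connection on $\cL_\theta$ with holonomy $u$ and curvature $i\theta$. By
definition,
\[
\mu_\theta(\zeta)=\langle[\cL_\theta],\zeta\rangle .
\]

\begin{lemma} \label{top:lemma}
{\rm(1)} If $\theta$ vanishes on $\pi_2(M)$, then $\mu_\theta$ factors through
$b_*:K_*(M)\to K_*(B\Gamma)$.

{\rm(2)} For every $\theta$, the rank of $\mu_\theta$ is at most that of
$b_*:H_*(M;\Q)\to H_*(B\Gamma;\Q)$.
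\end{lemma}
\begin{proof}
(1) Take pairs $(\ell,t)$ with $t\in\R$, and identify $(\ell,t)$ with
$(\ell',t+\int_\Sigma\theta)$ when $\ell'^{-1}\ell$ bounds $\Sigma$. This gives
a central extension $\hat\Gamma$ of $\Gamma$ by $\R$. The bundle $\cL_\theta$ is
associated with the $\hat\Gamma$-valued cocycle $(\ell_{ij}(x),0)$ through
$(\ell,t)\mapsto e^{-it}u(\ell)$. Since $\R$ is contractible,
$B\hat\Gamma\simeq B\Gamma$, and so $\cL_\theta$ is pulled back by $b$.

(2) We may assume $C^*(\Gamma,\theta)\neq0$. Build $B\Gamma$ by attaching cells
to $M$, and choose a finite subcomplex $X\supseteq M$ such that
$H_*(M;\Q)\to H_*(X;\Q)$ has the same kernel as $b_*$. On a good cover of $X$,
lift the transition functions of the canonical $\Gamma$-bundle to constants
$g_{ij}\in\Gamma_\theta$. The cocycle $t_{ijk}=g_{ij}g_{jk}g_{ki}\in\T$ is
constant, so its class in $H^3(X;\Z)$ is torsion. By Serre's theorem
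\cite[Th\'eor\`eme 1.6]{Grothendieck68}, every torsion class in $H^3$ of a
finite complex is the class of a finite rank projective bundle. So, after
refining the cover, there are continuous unitary matrix functions $w_{ij}$ with
$w_{ij}w_{jk}w_{ki}=t_{ijk}^{-1}$. Then $g_{ij}\otimes w_{ij}$ defines a bundle
on $X$.

Over $M$ the bundle $\cL_\theta$ has transition functions of the form
$f_{ij}g_{ij}$, with $f_{ij}$ taking values in $\T$. So our bundle restricts to
$\cL_\theta\otimes W$, where $W$ is the vector bundle defined by
$f_{ij}^{-1}w_{ij}$. Hence $\zeta\mapsto\mu_\theta([W]\cap\zeta)$ factors
through $K_*(X)$. As $W$ has positive rank, capping with $[W]$ is a rational
isomorphism. Now apply the Chern character.
\end{proof}

The following proposition contains Theorem~\ref{factor:theorem}(1), because the
torus appearing in it is compact.

\begin{proposition} \label{factor:prop}
Take a strict quantization of order two, and let $\beta$ be as in
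Proposition~\ref{curv:prop}. Suppose that $\hbar_k\to0$ and that
$[\omega/\hbar_k+\beta]\to[\theta]$ in $H^2(M;\R)/2\pi H^2(M;\Z)$. Then the
conclusion of Theorem~\ref{factor:theorem}(1) holds for $(\hbar_k)$ and
$\theta$.
\end{proposition}
\begin{proof}
There are Hermitian line bundles $L_k$ with curvature $i\lambda_k$ such that
$\omega/\hbar_k+\beta+\lambda_k-\theta$ is harmonic and tends to $0$. The
curvature of $E_k'=E_{\hbar_k}\otimes L_k$ then tends uniformly to $i\theta$.
Put $\alpha_k(\zeta)=\PD([L_k]\cap\zeta)$. By Proposition~\ref{class:prop},
\begin{equation} \label{pair:eq}
\kappa_{\hbar_k}\alpha_k(\zeta)=\langle[E_k'],\zeta\rangle .
\end{equation}

The holonomies $\hol_k(\ell)$ of $E'_k$ are unitaries in the corner
$B_k=P_{x_0}\A_{\hbar_k}P_{x_0}$. By \eqref{hol:eq} they define a
$*$-homomorphism
\[
\varphi:C^*(\Gamma,\theta)\longrightarrow Q=\prod B_k\Big/\bigoplus B_k .
\]
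Choose real smooth $\chi_i$ supported in $U_i$ with $\sum\chi_i^2=1$. The
projection $p_k=(\chi_i\chi_j\hol_k(\ell_{ij}))_{ij}$ over $C(M)\otimes B_k$
represents $E_k'$. By \eqref{hol:eq} the $p_k$ are uniformly Lipschitz on $M$,
so together they form a projection $p$ over $C(M)\otimes\prod B_k$. Its image
over $C(M)\otimes Q$ represents $\varphi_*[\cL_\theta]$.

The map $\bigoplus K_*(B_k)\to K_*(\prod B_k)$ is injective, so its cokernel is
$K_*(Q)$. We therefore have a homomorphism
\[
\Psi:K_*(C^*(\Gamma,\theta))\xrightarrow{\ \varphi_*\ }K_*(Q)\longrightarrow
\prod K_*(\A_{\hbar_k})\Big/\bigoplus K_*(\A_{\hbar_k}).
\]
Naturality of $\langle[p],\zeta\rangle$ shows that $\Psi\mu_\theta(\zeta)$ is
represented by the sequence \eqref{pair:eq}. The group $F$ is finitely
presented, so $\Psi|_F$ is represented by homomorphisms $\psi_k$ for large $k$.
Finally, $\psi_k\mu_\theta$ and $\kappa_{\hbar_k}\alpha_k$ agree on a finite
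generating set of $K_*(M)$ when $k$ is large.
\end{proof}

\section{Quantizations with prescribed $K$-groups}
\label{construct:sec}

We first carry out spin$^c$ Toeplitz quantization with coefficients in a
$C^*$-algebra. For powers of a prequantum line bundle this is done in
\cite{MM08}, and for K\"ahler manifolds $C^*$-coefficients are used in
\cite{Hawkins05}. We need the higher order expansion in a setting covered by
neither, so we give a proof. Let $[M]\in K_0(M)$ be the fundamental class
defined by $J$.

\begin{proposition} \label{Toeplitz:prop}
Let $B\ne0$ be a separable unital $C^*$-algebra, let $\beta$ be a real $2$-form,
and let $\hbar$ run through a sequence decreasing to $0$. Let $\E=\E_\hbar$ be
smooth bundles of full, finitely generated projective Hilbert $B$-modules, with
unitary connections of curvature
\[
i(\omega/\hbar+\beta)+\eta R .
\]
Assume that $\eta=\eta_\hbar\in[0,1]$, and that $R=R_\hbar$ and each of its
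covariant derivatives are bounded uniformly in $\hbar$. After dropping finitely
many values of $\hbar$, there is a strict quantization by unital positive maps
such that:

{\rm(1)} for all $f,g$ and $N\ge1$ there are smooth functions $C_j(f,g)$ with
\[
\pi_\hbar(f)\pi_\hbar(g)=\sum_{j<N}\hbar^j\pi_\hbar(C_j(f,g))+O(\hbar^N+\eta\hbar^2);
\]

{\rm(2)} $\A_\hbar$ is Morita equivalent to $B$, and under this equivalence
$\kappa_\hbar(e)=\langle[\E_\hbar],e\cap[M]\rangle$.
\end{proposition}
\begin{proof}
\emph{Step 1: the Dirac operator.} Give $S=\Lambda^{0,*}T^*M$ the connection
induced by a unitary connection on $(TM,J)$. On sections of $S\otimes\E$ put
$\xi_v=\e\nabla_v$, where $\e=\hbar^{1/2}$. With $\Omega^S$ the curvature of
$S$,
\begin{equation} \label{xi:eq}
[\xi_u,\xi_v]=i\omega(u,v)+\e\xi_{[u,v]}+\e^2(i\beta+\Omega^S)(u,v)+\eta\hbar R(u,v).
\end{equation}
Call a sequence of operators \emph{tame} if it is a finite sum of products of
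operators $\xi_v$ and of endomorphism fields which are uniformly bounded
together with each covariant derivative. In this proof $a_j=\xi_{\bar Z_j}$, and
$c_j$ is contraction with $\bar Z_j$. Put
\[
D=\sum_j(c_j^*a_j+a_j^*c_j),\qquad H=D^2 .
\]
Then $D$ is a globally defined operator of Dirac type. It is regular and
self-adjoint with compact resolvent on the Hilbert $B$-module
$L^2(M,S\otimes\E)$ \cite{MF79}. Norm estimates may be checked after tensoring
with a faithful representation of $B$.

By \eqref{xi:eq}, we have $[a_j,a_k^*]=\delta_{jk}$, $[a_j,a_k]=0$ and
\begin{equation} \label{Lich:eq}
H=\sum a_j^*a_j+\sum c_j^*c_j,
\end{equation}
all up to $\e$ times tame operators of order at most one. For small $\hbar$ it
follows that $\|\xi_v\psi\|^2\le C\langle(H+1)\psi,\psi\rangle$, and that
$H\ge1/2$ on odd forms. So $H$ has spectrum in $\{0\}\cup[1/2,\infty)$, and
$\ker D$ is a finitely generated projective module of even forms. Let $\Pi$ be
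the projection onto it, and put
\[
\A_\hbar=\mathrm{End}_B(\ker D),\qquad\pi_\hbar(f)=\Pi f\Pi .
\]

We claim that $X\Pi=O(1)$ for tame $X$. Fix finitely many vector fields spanning
$TM$, and let $s_k$ be the sum of $\|X\Pi\|$ over the monomials $X$ of degree at
most $k$ in the corresponding $\xi_v$. It is finite by elliptic regularity. For
such $X$ we have $HX\Pi=[H,X]\Pi$, and $[H,X]$ is tame of order at most $k+1$.
The estimate for $\xi_v$ gives $s_{k+1}^2\le Cs_{k+1}s_k$, and the claim follows
by induction.

\emph{Step 2: norms.} Near $x\in M$ use normal coordinates $y$ and trivialize
$\E$ by radial parallel transport. The connection form is
$\frac i{2\hbar}\omega_x(y,\cdot)+O(|y|^2/\hbar+|y|)$. Multiplication by
$e^{-|y|^2/4\hbar}$, cut off and normalized, is an isometry $V$ from $\E_x$ into
the $0$-forms. Since $\omega(y,\bar Z_j)=-i\,y\cdot\bar Z_j$, the leading terms
of $a_jV$ cancel, and $DV=O(\e)$. So $\Pi V=V+O(\e)$ and
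$V^*\pi_\hbar(f)V=f(x)+O(\e)$. Hence $\|\pi_\hbar(f)\|\to\|f\|_\infty$. Also
$V^*\Pi V$ is invertible, so $\ker D$ is full and $\A_\hbar$ is Morita
equivalent to $B$.

\emph{Step 3: the expansion.} Let $\cD$ be the algebra generated by $\e$, the
$\xi_v$ and the endomorphism fields of $S$, with all fields independent of
$\hbar$. Call a monomial even or odd according to its total degree in $\e$ and
the $\xi_v$. Write $X\equiv Y$ if $X-Y=\e X'+\eta\hbar X''$ with $X'\in\cD$ and
$X''$ tame. An \emph{annihilator} is either $\xi_v$ or contraction with $v$, for
$v$ of type $(0,1)$. The algebra $\cD$ is generated by $\e$, functions,
annihilators and their adjoints. Modulo $\equiv$, functions are central and the
other generators satisfy the canonical commutation or anticommutation relations.
By \eqref{Lich:eq}, $[H,a]\equiv-a$ for every annihilator $a$. All these
relations respect parity.

A monomial $X$ in these generators satisfies $[H,X]\equiv jX$ for an integer
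$j$. As $H\Pi=0$, this gives $(H-j)X\Pi=(\e X'+\eta\hbar X'')\Pi$. Fix $N$ and
write $\approx$ for equality up to $O(\e^N+\eta\hbar)$. By iteration, for each
$X\in\cD$ there is a nonconstant polynomial $q$ with integer roots such that
$q(H)X\Pi\approx0$. Given a bounded smooth function $\phi$ on $\R$, let $\rho$
be its Hermite interpolation polynomial at the roots of $q$. Then
$(\phi-\rho)/q$ is bounded, so
\begin{equation} \label{interp:eq}
\phi(H)X\Pi\approx\rho(H)X\Pi .
\end{equation}
For an annihilator $a$ we have $a\Pi\approx\e(H+1)^{-1}X'\Pi$ for some
$X'\in\cD$. By \eqref{interp:eq}, $a\Pi\approx\e X_a\Pi$ with $X_a\in\cD$.

By normal ordering, each $X\in\cD$ is $\equiv$ to a function $f_0$ plus terms
$Ya$ and $a^*Y$, with $Y\in\cD$ and $a$ an annihilator. Hence
$\Pi X\Pi\approx\Pi f_0\Pi+\e\Pi X_1\Pi$ with $X_1\in\cD$. Repeating this gives
\begin{equation} \label{expand:eq}
\Pi X\Pi\approx\sum_{j<N}\e^j\,\Pi f_j\Pi .
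\end{equation}
Every step respects parity, and $f_0=0$ for odd $X$. So only even $j$ occur when
$X$ is even.

Now $[D,g]=\e c_g$, where $c_g=\sum(\bar Z_jg\,c_j^*-Z_jg\,c_j)$. Choose $\phi$
with $\phi(t)=1/t$ for $t\ge1/2$. Then $1-\Pi=D\phi(H)D$, and so
\[
\pi_\hbar(f)\pi_\hbar(g)-\pi_\hbar(fg)=-\hbar\,\Pi c_{\bar f}^*\,\phi(H)c_g\Pi .
\]
Together with \eqref{interp:eq} and \eqref{expand:eq} this proves (1). Up to
$O(\e)$, annihilators kill $\Pi$ and $\phi(H)c_g\Pi=c_g\Pi$. Therefore
$C_1(f,g)=-\sum Z_jf\,\bar Z_jg$, and Definition~\ref{sq:def}(3) follows from
\eqref{bracket:eq}. The maps $\pi_\hbar$ extend to $C(M)$. We obtain the
continuous field by declaring a section $(t_\hbar)$ continuous if
$\|t_\hbar-\pi_\hbar(t_0)\|\to0$.

\emph{Step 4: $K$-groups.} Let $p$ be a smooth matrix projection on $M$. Then
$D'=pDp+(1-p)D(1-p)$ equals $D+O(\e)$. Its spectral projection $\Pi'$ for
$[-1/2,1/2]$ equals $\Pi+O(\e)$. It commutes with $p$ and with the grading, and
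so has no odd part. Thus the index of $pDp$, which is
$\langle[\E],[p]\cap[M]\rangle$, is $[p\Pi']$. Since
$p\Pi'=\pi_\hbar(p)+O(\e)$, this class is $\kappa_\hbar[p]$. The same argument
with $p$ on $M\times S^1$ and coefficients in $C(S^1)\otimes B$ treats $K^1(M)$.
Only finitely many classes need to be checked, so (2) follows.
\end{proof}

Condition (4) can be arranged by a perturbation which is invisible to all
orders.

\begin{lemma} \label{sdq:lemma}
Proposition~\ref{Toeplitz:prop} also holds with a strict deformation
quantization by unital, $*$-preserving, continuous maps, provided that the
Morita equivalence is replaced by an isomorphism $K_*(\A_\hbar)\cong K_*(B)$.
\end{lemma}
\begin{proof}
Fix $\hbar>0$. Let $\A'_\hbar$ be the universal unital $C^*$-algebra generated
by a unital copy of $\A_\hbar$ and self-adjoint contractions $t_1,t_2,\dots$.
Scaling the $t_i$ to zero shows that $\A_\hbar\subseteq\A_\hbar'$ is a homotopy
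equivalence. Let $(a_i)$ be a dense sequence in the self-adjoint ball of radius
$1/2$ in $\A_\hbar$, and put $x_i=a_i+2^{-i}t_i$. Every point of that ball is a
limit point of $(x_i)$, so the contractions $x_i$ generate $\A_\hbar'$.

Give a word $w=X_{i_1}\cdots X_{i_l}$ in self-adjoint letters the weight
$|w|=i_1+\dots+i_l$. Let $\mathcal F$ be the $*$-algebra of series
$\sum\lambda_ww$ with $\sum|\lambda_w|s^{|w|}<\infty$ for all $s>0$. Such a
series can be evaluated on any bounded sequence of operators. Evaluation at
$(x_i)$ maps $\mathcal F$ onto a dense $*$-subalgebra of $\A'_\hbar$, and we
claim that it is injective.

Suppose $\Phi((x_i))=0$. Represent $\A_\hbar$ unitally on a separable
infinite-dimensional Hilbert space, and let $(Y_i)$ be a finitely supported
sequence of self-adjoint operators. The entire function
$\lambda\mapsto\Phi((a_i+\lambda Y_i))$ vanishes for small real $\lambda$, hence
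identically. Letting the support grow, we see that $\Phi$ vanishes on every
bounded self-adjoint sequence. Take the sequence $\lambda(l_i+l_i^*)$, where the
$l_i$ are the creation operators on full Fock space. The part of $\Phi$ of each
length then vanishes separately. Applying it to the vacuum and taking the
component of top degree gives $\Phi=0$.

We now regard $\mathcal F$ as a subalgebra of $\A_\hbar'$. Replace each pair
$w\neq w^*$ by its real and imaginary parts, and list the resulting self-adjoint
contractions by weight as $e_0=1,e_1,\dots$. There are $2^{k-1}$ words of weight
$k\ge1$, so $\mathcal F$ consists of the sums $\sum\lambda_je_j$ with
$(\lambda_j)$ rapidly decreasing. Likewise $C^\infty(M)$ consists of the sums
$f=\sum\hat f_j\phi_j$ with $(\hat f_j)$ rapidly decreasing, where
$\phi_0=1,\phi_1,\dots$ is a real orthonormal basis of Laplace eigenfunctions
for the normalized volume.

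Let $\delta=e^{-1/\hbar}$ and $N>1/\delta$. Put $\pi_\hbar'(1)=1$. For
$1\le j\le N$ let $\pi'_\hbar(\phi_j)=2\|\phi_j\|_\infty x_{i(j)}$, with
distinct indices $i(j)$ chosen so that this is within $\delta$ of
$\pi_\hbar(\phi_j)$. Send the remaining $\phi_j$, in order, to $\delta$ times
the remaining $e_j$. This defines a continuous unital $*$-preserving bijection
of $C^\infty(M)$ onto $\mathcal F$, and
\[
\|\pi'_\hbar(f)-\pi_\hbar(f)\|\le e^{-1/\hbar}\sum_j(1+j\|\phi_j\|_\infty)|\hat f_j| .
\]
Define the continuous field $\{\A'_\hbar\}$ as before. The expansions are
unchanged, and so is $\kappa_\hbar$, since $\{\A_\hbar\}$ is a subfield.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor:theorem}(2)]
By Dirichlet's approximation theorem there are $\hbar_k\to0$ and line bundles
$L_k$ with curvature $i\lambda_k$ such that $\lambda_k-\omega/\hbar_k$ is
harmonic and tends to $0$. Apply Lemma~\ref{sdq:lemma} to
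$\E_{\hbar_k}=(\cL_\theta\otimes_\varphi B)\otimes L_k$, with $\beta=\theta$ and
$\eta\to0$. This gives \eqref{order:eq}. The functions $C_1(f,g)$ and $C_2(f,g)$
are determined by \eqref{order:eq}, so they are bilinear. Finally
$\kappa_{\hbar_k}(e)=\varphi_*\mu_\theta((e\cdot[L_k])\cap[M])$, and
$e\mapsto(e\cdot[L_k])\cap[M]$ is an isomorphism.
\end{proof}

If $[\omega]$ is a real multiple of a rational class we may take $\eta=0$, and
then the expansion holds to all orders. One more lemma is needed to remove
unwanted summands of the $K$-groups.

\begin{lemma} \label{kill:lemma}
Let $B\ne0$ be a separable unital $C^*$-algebra, and let $N$ be a graded
subgroup of $K_*(B)$. There is a unital $*$-homomorphism $\varphi$ from $B$ to a
separable $C^*$-algebra $B'\neq0$ such that $\varphi_*$ is surjective with
kernel $N$.
\end{lemma}
\begin{proof}
Choose $C$ in the bootstrap class with $K_*(C)\cong N$. By the universal
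coefficient theorem \cite[\S23]{Blackadar98}, some element of $KK(C,B)$ induces
the inclusion of $N$. Completing it to an exact triangle \cite{MN06} gives a
separable stable $C^*$-algebra $\mathcal J$ and a class in $KK(B,\mathcal J)$
inducing the quotient map $K_*(B)\to K_*(B)/N$. Represent this class by
$*$-homomorphisms $\varphi_\pm:B\to\mathcal M(\mathcal J)$ which agree modulo
$\mathcal J$ \cite[\S17.6]{Blackadar98}.

Let $\chi:B\to\mathcal B(\ell^2)\subseteq\mathcal M(\mathcal J)$ be a unital
representation, and add infinitely many copies of $\varphi_-\oplus\chi$ to both
$\varphi_\pm$. Now $\varphi_-$ is an infinite multiple, so it extends to a
$*$-homomorphism $\psi$ on $B\otimes\mathcal O_2$. Put
\[
B_1=\{(t,z)\in\mathcal M(\mathcal J)\oplus(B\otimes\mathcal O_2):t-\psi(z)\in\mathcal J\}.
\]
Since $K_*(B\otimes\mathcal O_2)=0$, we have $K_*(B_1)=K_*(\mathcal J)$. The two
maps $a\mapsto(\varphi_\pm(a),a\otimes1)$ induce maps on $K$-groups whose
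difference is the quotient map. The second factors through
$B\otimes\mathcal O_2$, so the first, which we call $\varphi$, induces the
quotient map. The ideal generated by $\varphi(1)$ contains $\mathcal J$ because
of the summand $\chi$, and it maps onto $B\otimes\mathcal O_2$. Hence
$B'=\varphi(1)B_1\varphi(1)$ is a full corner of $B_1$ and has the same
$K$-groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
(1) Necessity follows from Theorem~\ref{factor:theorem}(1), and sufficiency from
Theorem~\ref{factor:theorem}(2) with $\varphi$ the identity. If $\mu_\theta$ has
a left inverse, apply Lemma~\ref{kill:lemma} to the kernel of that left inverse.
Then $\varphi_*\mu_\theta$ is bijective, and we use
Theorem~\ref{factor:theorem}(2) again.

(2) A sequence $\hbar\to0$ violating the bound would contradict
Theorem~\ref{factor:theorem}(1) and Lemma~\ref{top:lemma}(2).

(3) Suppose that a quantization of order two preserves $K$-groups. By (2), $b_*$
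is injective on rational homology, so every closed $2$-form vanishes on
$\pi_2(M)$. Take $\theta$ from Theorem~\ref{factor:theorem}(1). By
Lemma~\ref{top:lemma}(1), $\mu_\theta=\bar\mu\circ b_*$ for some $\bar\mu$. The
image $F$ of $\bar\mu$ is finitely generated, and
$(\kappa_{\hbar_k}\alpha_k)^{-1}\psi_k\bar\mu$ is a left inverse of $b_*$.

Conversely, the Baum--Connes assembly map of a countable group which embeds
coarsely into Hilbert space is split injective \cite{STY02, Tu05}. Our $\Gamma$
is torsion-free, so this map is $K_*(B\Gamma)\to K_*(C_r^*\Gamma)$, and it
factors through $K_*(C^*_{\max}\Gamma)$. Thus $\mu_0$ is split injective if
$b_*$ is, and (1) applies.
\end{proof}

\begin{example} \label{negative:example}
No quantization of order two is $K$-injective if $M$ contains a $2$-sphere which
is nonzero in rational homology. This covers all simply connected $M$ and all
projective manifolds containing a rational curve. The obstruction is not
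confined to spheres. Let $M$ be a smooth hyperplane section of an abelian
variety of dimension $g\ge4$. By the Lefschetz theorem $\pi_2(M)=0$ and
$\Gamma=\Z^{2g}$, so $M$ satisfies the hypotheses of \cite{NNP03}. But
$h^{g-1,0}(M)>g$, so $b_*$ is not injective on $H_{g-1}(M;\Q)$. Again no
quantization of order two is $K$-injective.
\end{example}

For some manifolds there is a topological criterion with no hypothesis on
$\Gamma$.

\begin{corollary} \label{low:cor}
Suppose that the ring $H^*(M;\Q)$ is generated in degrees at most two, as it is
for every compact K\"ahler surface. Then $M$ has a rationally $K$-injective
strict deformation quantization of order two if and only if the Hurewicz map
$\pi_2(M)\to H_2(M;\Q)$ is zero.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{main:theorem}(2). If the Hurewicz map is
zero, all classes of degree at most two come from $B\Gamma$. The main theorem of
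\cite{HS08} says that the maximal assembly map is nonzero on any class whose
Chern character pairs nontrivially with the subring generated by such classes.
So $\mu_0$ is rationally injective, and Theorem~\ref{main:theorem}(1) applies.
\end{proof}

Over an interval, the twist can be removed when the symplectic form is generic.

\begin{corollary} \label{Novikov:cor}
Suppose that the coordinates of $[\omega]$ in a basis of $H^2(M;\Q)$ are
linearly independent over $\Q$. If $M$ has a $K$-injective strict quantization
of order two over $[0,1]$, then $\mu_\theta$ is injective for every $\theta$. If
$M$ is also aspherical, then $\Gamma$ satisfies the maximal strong Novikov
conjecture.
\end{corollary}
\begin{proof}
By Kronecker's theorem, every point of the torus in
Proposition~\ref{factor:prop} is a limit of classes $[\omega/\hbar_k+\beta]$
with $\hbar_k\to0$.
\end{proof}

We end by showing that the obstruction disappears as soon as \eqref{order:eq} is
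weakened to $O(\hbar^2)$.

\begin{proposition} \label{sharp:prop}
Every closed connected symplectic manifold has a strict deformation quantization
which preserves $K$-groups and satisfies Definition~\ref{order:def} with
$O(\hbar^2)$ in place of $o(\hbar^2)$.
\end{proposition}
\begin{proof}
Choose $N>0$ such that $\Delta+N$ is the class of a vector bundle $W$ on
$M\times M$. Let $B_0=C(M)\oplus\C$, and let $\mathcal W$ be the bundle of
$B_0$-modules whose fibre at $x$ is the sum of $\C$ and the module of sections
of $W|_{\{x\}\times M}$. The map
\[
\zeta\longmapsto\langle[\mathcal W],\zeta\rangle
=\big(\PD(\zeta)+N\langle1,\zeta\rangle,\ \langle1,\zeta\rangle\big)
\]
is split injective. By Lemma~\ref{kill:lemma} it becomes bijective after
composition with $\varphi_*$ for some unital $\varphi:B_0\to B$. Give
$\mathcal W$ any unitary connection, and take $L_k$ as in the proof of
Theorem~\ref{factor:theorem}(2). Now apply Lemma~\ref{sdq:lemma} to
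$(\mathcal W\otimes_\varphi B)\otimes L_k$, with $\beta=0$ and $\eta=1$.
\end{proof}

\end{document}
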